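# Exponentially long-lived soliton-like behaviour on every sound branch of multicomponent nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long waves of size $\epsilon^2$ in a stable multicomponent nonlinear Schrödinger system (MNLS) formally obey one Korteweg–de Vries (KdV) equation per sound branch. We prove that any superposition of KdV multi-solitons on non-degenerate branches is followed by a true MNLS solution, with relative error $O(\epsilon^2)$, for times $e^{c/\epsilon}$. The solitons may overtake each other or collide head-on. They may also lie on the fast branches, where they resonate with linear waves and their energy is indefinite. The initial condition is an $O(\epsilon^2)$ correction of the KdV profile, and the radiation it leaves after the collisions is exponentially small. The error $\epsilon^2$ is optimal in general: a collision between two branches emits a pulse of that order on a third branch, and we compute this pulse explicitly.

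## 1. Introduction and summary of results

Solitons of integrable equations keep their shape forever and collide without loss. In a non-integrable equation both properties can be expected to hold only approximately. This raises two quantitative questions: how long can soliton-like motion last, and how clean can the collisions be?

We answer them for the MNLS
$$
i\partial_t\psi_k=-\tfrac12\partial_x^2\psi_k+F_k(|\psi_1|^2,\dots,|\psi_N|^2)\,\psi_k,\qquad F=\nabla\mathcal U, \tag{1}
$$
where $\mathcal U$ is a real polynomial. Nimiwal, Satpathi, Vasan and Kulkarni [1] considered the case $F_k=\sum_j\alpha_{kj}\rho_j+G_k\rho_k^2$. Using the formal reduction of [2], they built initial conditions from KdV multi-solitons and observed robust propagation and collisions numerically. They also observed nearly clean head-on collisions, which they left unexplained. Related formal reductions appear in [3, 4].

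Rigorous results are more restricted. The KdV limit of scalar equations is justified on times of order $\epsilon^{-3}$ in [5, 6, 7]. Germain and Rousset [8] treat systems on that time scale when all sound speeds coincide. Chains of well-separated dark solitons of scalar equations are stable for all time [9, 10], by coercivity of an energy–momentum functional.

That coercivity fails when there are several sound speeds. A soliton of a fast branch outruns the long waves of a slower branch, so the functional has infinitely many negative directions. Shorter waves of the slower branch match the speed of the soliton, some in phase velocity and others in group velocity. Exact solitary waves are then not expected [11, 12]. To our knowledge, no earlier result controls such MNLS solitons beyond the KdV time scale. Our results are the following.

- Every KdV multi-soliton pattern on non-degenerate branches is followed by a solution of Eq. (1) up to time $e^{c/\epsilon}$, with relative error $O(\epsilon^2)$ that does not grow in time (Theorem 3.2). This includes the bidirectional profiles of [1].
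- After the collisions, this solution is exponentially close to a sum of rigidly moving profiles.
- A collision between two branches emits an explicit pulse of relative size $\epsilon^2$ (Theorem 3.3). It is non-zero for the head-on collision simulated in [1] (Corollary 6.1), so no initial condition can make that collision cleaner both before and after.
- The main tool is a polynomial bound, valid for exponentially long times, on the dynamics linearised about a soliton train (Proposition 4.1).

We use several known ideas. The weighted estimates are in the tradition of Kato [13] and Martel–Merle–Tsai [14]. Lemma 4.3 is a one-sided variant of Martel's dual virial identity [15], and solving backwards from separated solitons follows [16]. The exponential weights in frequency adapt the Combes–Thomas method [17]. Resonant triads of long waves go back to Majda and Rosales [18].

Sec. 2 diagonalises the linear problem and Sec. 3 states the theorems. Sec. 4 proves the linear bound. Sec. 5 treats the collisions, and Sec. 6 computes their radiation. Sec. 7 concludes.

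## 2. Spectral analysis

Fix positive background densities $\rho_0$ at which $F'(\rho_0)$ is positive definite. A rotation of the phases makes $F(\rho_0)=0$. Products of $N$-vectors are taken componentwise, and $\mu=\rho_0^{-1/2}$. Put
$$
X=\epsilon x,\quad T=\epsilon t,\quad \tau=\epsilon^2T,\qquad \psi=\sqrt\rho\,e^{i\epsilon\mu\theta},\quad \rho=\rho_0+\epsilon^2n/\mu,\quad p=\partial\theta ,
$$
where $\partial=\partial_X$ and $D=-i\partial$. The velocity is $v=\epsilon^2\mu p$, and we write $U=(n,p)$. Constants $c,C>0$ are independent of $\epsilon$, and $\|\cdot\|$ is the $L^2$ norm. Eq. (1) becomes
$$
\partial_Tn+\partial(p+\epsilon^2\mu np)=0,\qquad \partial_T\theta+\mathcal B(U)=0, \tag{2}
$$
$$
\mathcal B=\frac{F(\rho)}{\epsilon^2\mu}+\frac{\epsilon^2\mu p^2}{2}-\frac{\partial^2\sqrt\rho}{2\mu\sqrt\rho}
=\Big(\mathcal M-\frac{\epsilon^2}{4}\partial^2\Big)n+\frac{\epsilon^2}{2}\big(\mu p^2+B(n,n)\big)+\epsilon^4\mathcal R .
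$$
Here $\mathcal M_{kj}=\sqrt{\rho_{0k}\rho_{0j}}\,\partial_k\partial_j\mathcal U(\rho_0)$, and $B$ has coefficients $\sqrt{\rho_{0k}\rho_{0i}\rho_{0j}}\,\partial_k\partial_i\partial_j\mathcal U(\rho_0)$. The remainder $\mathcal R$ is analytic in $\epsilon^2,n,\partial n,\partial^2n$ and vanishes to second order at $n=0$.

Take an orthonormal eigenbasis of $\mathcal M$. Each eigenvector gives two *branches* $b$, with the same vector $e_b$ and opposite sound speeds $\lambda_b$, where $\mathcal Me_b=\lambda_b^2e_b$. Define
$$
\Lambda_b=\operatorname{sgn}(\lambda_b)\sqrt{\lambda_b^2+\epsilon^2D^2/4},\qquad u_b=\tfrac12e_b\cdot(n+\Lambda_b^{-1}p).
$$
Then $U=\sum_b(e_bu_b,\,e_b\Lambda_bu_b)$, and Eq. (2) gives
$$
\mathcal E(u)_b:=\partial_Tu_b+\partial\big(\Lambda_bu_b+\epsilon^2\mathcal N_b(u)\big)=0, \tag{3}
$$
$$
\mathcal N_b=\tfrac12e_b\cdot\Big[\mu np+\Lambda_b^{-1}\big(\tfrac12\mu p^2+\tfrac12B(n,n)+\epsilon^2\mathcal R\big)\Big]=\frac1{4\lambda_b}\sum_{a,d}\Gamma_{abd}\,u_au_d+O(\epsilon^2).
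$$
The last remainder involves two derivatives of $u$. The symmetric coefficients are
$$
\Gamma_{abd}=(\lambda_a\lambda_b+\lambda_b\lambda_d+\lambda_d\lambda_a)\,e_d\cdot(\mu e_ae_b)+e_d\cdot B(e_a,e_b). \tag{4}
$$

## 3. Effective chiral theory and optimal initial conditions

### 3.1 KdV multi-solitons

The diagonal part of Eq. (3) is, to leading order,
$$
\partial_Tf_b+\lambda_b\partial f_b+\frac{\epsilon^2}{8\lambda_b}\,\partial\big(2\Gamma_{bbb}f_b^2-\partial^2f_b\big)=0. \tag{5}
$$
This is the KdV equation of [1], up to the normalisation of $f_b$.

Choose solitons $s=1,\dots,M$, with branches $a_s$, parameters $\kappa_s>0$ and positions $x_s$. A branch that carries a soliton is *occupied*. We assume throughout that:

**(A)** *For every occupied branch $a$, the eigenvalue $\lambda_a^2$ is simple and $\Gamma_{aaa}\ne0$. Solitons on the same branch have distinct $\kappa_s$.*

The soliton speeds are $c_s=\lambda_{a_s}-\epsilon^2\kappa_s^2/(2\lambda_{a_s})$. On an occupied branch, Hirota's formula [19] gives
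$$
f_b=-\frac{3}{\Gamma_{bbb}}\,\partial^2\log\sum_{J\subset\{s:\,a_s=b\}}\ \prod_{\substack{s<s'\\ s,s'\in J}}\Big(\frac{\kappa_s-\kappa_{s'}}{\kappa_s+\kappa_{s'}}\Big)^2\prod_{s\in J}e^{2\kappa_s(X-c_sT-x_s)} .
$$
On the other branches put $f_b=0$. The profile proposed in [1] is
$$
U^{\rm KdV}=\sum_bf_b\,(e_b,\lambda_be_b).
$$

Fix $\tau_*>0$. As $\tau\to+\infty$, each $f_b$ separates into the solitons
$$
Q_s=-\frac{3\kappa_s^2}{\Gamma_{a_sa_sa_s}}\operatorname{sech}^2\kappa_s(X-X_s),\qquad X_s=c_sT+\text{const}.
$$
Put $j_b=f_b-\sum_{a_s=b}Q_s$. The explicit formula gives the following standard bounds for $\tau\ge-\tau_*$, in every $H^m$, with some $\nu>0$.

- For $a_s=b$, the function $\langle X-X_s\rangle^2j_b$ and its derivatives in $X-\lambda_bT$ and $\tau$ are $O(e^{-2\nu\tau})$.
- Products of two different solitons are $O(e^{-2\nu\tau})$.
- For $a\ne b$, the product $f_af_b$ is $O(e^{-c|T|})$.

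### 3.2 Dressed solitons

**Lemma 3.1.** *For each $s$ there is an even profile $U_s=(n_s,p_s)(X-X_s)$ with the following properties.*

*(a) $U_s-Q_s(e_{a_s},\lambda_{a_s}e_{a_s})$ is analytic in a fixed strip, where it is $O(\epsilon^2e^{-c|X-X_s|})$.*

*(b) With $\theta_s=\int_{X_s}^Xp_s$, the first equation in (2) holds exactly. The second holds up to $O(e^{-c/\epsilon})$ in every $H^m$.*

*Both bounds also hold for the $\kappa_s$-derivatives at fixed centre.*

*Proof.* Drop the index $s$, and put $\sqrt\rho=\sqrt{\rho_0}+\epsilon^2r/2$ and $v=c_s(1-\rho_0/\rho)$. This solves the first equation. Multiplied by $\mu\sqrt\rho$, the second reads
$$
\big(\mathcal M-\lambda_a^2+\epsilon^2\kappa^2-\tfrac14\epsilon^2\partial^2\big)r+\epsilon^2\mathcal Q(r)=0 .
$$
The function $\mathcal Q$ is analytic in $r,\epsilon^2,\kappa$ and vanishes at $r=0$. At $\epsilon=0$ it is quadratic, with $e_a\cdot\mathcal Q(fe_a)=\frac12\Gamma_{aaa}f^2$.

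Expand $r$ in the eigenbasis. For $e_j\ne e_a$, the linear part has symbol $\Sigma_j=\lambda_j^2-\lambda_a^2+\epsilon^2\kappa^2+\epsilon^2\xi^2/4$, which may vanish. We therefore solve the regularised system
$$
r_a+4(4\kappa^2-\partial^2)^{-1}\mathcal Q_a(r)=0,\qquad r_j+\epsilon^2m_j(D)\mathcal Q_j(r)=0,\qquad m_j=\frac{1-e^{-\Sigma_j^2/\epsilon}}{\Sigma_j}. \tag{6}
$$
Work in the Banach algebra $\mathcal A_\sigma$ of even functions with norm $\|\cosh(\sigma X)r\|_{H^1}+\|\cosh(\sigma D)r\|_{H^1}$, for small $\sigma$.

The multiplier $m_j$ is entire. For $|\operatorname{Im}\xi|\le\sigma$ we have $|\operatorname{Im}\Sigma_j|^2\lesssim\epsilon^2(1+|\operatorname{Re}\Sigma_j|)$. Also $|\Sigma_j|\ge c$ for $|\epsilon\xi|\le c$, by (A). Hence $|m_j|\lesssim\min(\epsilon^{-1/2},\langle\xi\rangle)$ on this strip.

Thus Eq. (6) is an $O(\epsilon^{3/2})$ perturbation of a system solved by $r=Qe_a$. The linearisation of that system is triangular, with diagonal entries $1$ and $(4\kappa^2-\partial^2)^{-1}L$, where $L=-\partial^2+4\kappa^2-12\kappa^2\operatorname{sech}^2\kappa X$. The latter entry is the identity plus a compact operator, and it is injective on even functions. The contraction principle gives a solution $r=Qe_a+O(\epsilon^{3/2})$. It is holomorphic in $\kappa$, because the bounds above hold for nearby complex $\kappa$.

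By the three-lines theorem and Cauchy's estimates, all derivatives of $r$ are bounded in the norm of $\mathcal A_{\sigma/4}$. The bound $|m_j|\lesssim\langle\xi\rangle$ then gives $r_j=O(\epsilon^2)$ in that norm. Inverting $L$ gives $r_a-Q=O(\epsilon^2)$, which proves (a).

The residual of the $j$-th equation is $\epsilon^2e^{-\Sigma_j(D)^2/\epsilon}\mathcal Q_j(r)$. The multiplier is exponentially small for $|\epsilon\xi|\le c$, and the Fourier transform of $\mathcal Q_j(r)$ is exponentially small elsewhere. This proves (b). Cauchy's estimates give the $\kappa$-derivatives. ∎

### 3.3 Optimal initial conditions

Define the *train* by $U^{\rm tr}=\sum_sU_s$ and $\theta^{\rm tr}=\sum_s\theta_s$, and let $\Psi^{\rm tr}$ be its wavefunction. Let $\psi^\epsilon$ be the solution of Eq. (1) that equals $\Psi^{\rm tr}$ at time $T_2=\epsilon^{-3}$, long after all collisions. Our initial condition is $\psi^\epsilon$ at $T=0$. We use the norm $\|U\|_E=\|n\|_{H^1}+\|p\|$.

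**Theorem 3.2.** *Assume (A), and fix $\tau_*,\sigma>0$. There are $c,C>0$ such that, for small $\epsilon$, the solution $\psi^\epsilon$ exists for $-\tau_*\epsilon^{-2}\le T\le e^{c/\epsilon}$. So does every solution $\psi$ with $\|\psi(0)-\psi^\epsilon(0)\|_{H^1}\le e^{-\sigma/\epsilon}$, and its hydrodynamic fields satisfy*
$$
\|U-U^{\rm KdV}\|_E\le C\epsilon^2\quad\text{for } -\tau_*\epsilon^{-2}\le T\le e^{c/\epsilon},
$$
$$
\|U-U^{\rm tr}\|_E\le e^{-c/\epsilon}\quad\text{for } \epsilon^{-3}\le T\le e^{c/\epsilon}.
$$

**Theorem 3.3.** *Assume (A), and let $d$ be an unoccupied branch. Take any family of solutions with $\|U-U^{\rm KdV}\|_E\to0$ as $\epsilon\to0$, uniformly on bounded $T$-intervals. Put $\varrho(T)=\epsilon^{-2}u_d(\cdot+\lambda_dT,T)$. Then, for every $\zeta\in C_c^\infty$,*
$$
\lim_{T\to\infty}\lim_{\epsilon\to0}\langle\varrho(T)-\varrho(-T),\zeta\rangle=\langle P_d,\zeta\rangle,
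$$
$$
\widehat P_d(\xi)=-\frac{i\xi}{2\lambda_d}\sum_{\{a,b\}}\frac{\Gamma_{abd}}{|\lambda_a-\lambda_b|}\,
\hat f_a\Big(\frac{\lambda_d-\lambda_b}{\lambda_a-\lambda_b}\,\xi\Big)\,\hat f_b\Big(\frac{\lambda_d-\lambda_a}{\lambda_b-\lambda_a}\,\xi\Big). \tag{7}
$$
*The sum runs over unordered pairs of distinct occupied branches, and $\hat f=\int e^{-i\xi X}f\,dX$ is taken at $T=0$. If $P_d\neq0$, no family of solutions follows $U^{\rm KdV}$ with error $o(\epsilon^2)$ on all bounded $T$-intervals.*

## 4. Linear dynamics about a train

Let $\Psi$ be built from fields $(n,\theta)$ that solve Eq. (2) up to a residual. Write $\mathcal P_\Psi(T,T')$ for the propagator on $H^1$ of Eq. (1) linearised about $\Psi$. Put $R=\sqrt\rho$ and $\delta\psi=e^{i\epsilon\mu\theta}\varphi$. Up to multiplication by the residual, the linearised equation is $i\epsilon\partial_T\varphi=\mathcal H[U]\varphi$, where
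$$
\mathcal H[U]\varphi=-\frac{\epsilon^2}{2}\Big(\partial^2-\frac{\partial^2R}{R}\Big)\varphi-i\epsilon\Big(v\partial+\frac{\partial v}{2}\Big)\varphi+2RF'(\rho)(R\operatorname{Re}\varphi).
$$
This operator is symmetric for the real scalar product. The substitution
$$
\varphi=\frac{\epsilon^2\,\delta n}{2\mu R}+i\epsilon\mu R\,\delta\theta \tag{8}
$$
converts the equation into the linearisation of Eq. (2), again up to multiplication by the residual and powers of $\epsilon$. This follows by differentiating the Madelung identity that relates the residuals of Eqs. (1) and (2).

**Proposition 4.1.** *There are $q,c_0>0$ such that the following holds for small $\epsilon$. Let $\ell\ge1/\epsilon$, and suppose the centres $X_s$ stay at mutual distance at least $\Delta$ on an interval of length at most $\ell$. Put $\delta=e^{-c_0\Delta}+e^{-c_0/\epsilon}$. If $\ell^q\delta\le1$, then $\|\mathcal P_{\Psi^{\rm tr}}(T,T')\|\le\ell^q$ for all $T,T'$ in that interval.*

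The symmetry $\psi\mapsto\bar\psi(-X,-T)$ maps trains to trains, so we may work forwards from $T'=0$. For small $c_0$, the residual of the train and all products of different solitons are $O(\delta)$. Up to multiplication by $O(\delta)$, the equation is therefore
$$
i\epsilon\partial_T\varphi=(\mathcal H_0+V)\varphi,\qquad \mathcal H_0=-\tfrac12\epsilon^2\partial^2+2\mathcal M\operatorname{Re},\qquad V=\sum_s\big(\mathcal H[U_s]-\mathcal H_0\big). \tag{9}
$$
Identify $\mathbb C^N$ with $\mathbb R^{2N}$, and let $J$ be multiplication by $i$. Each summand of $V$ has the form $\epsilon^2(w_0+w_1\epsilon\partial)$. Its coefficients are functions of $X-X_s$ that are analytic and exponentially decaying in a strip.

### 4.1 Short waves

Short waves can be trapped by a soliton, so we do not try to show that they disperse. We use instead their wave action, which is positive and almost conserved.

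**Lemma 4.2.** *Fix $\gamma>0$. There are $c,C$ such that, for small $\epsilon$ and $1/\epsilon\le\ell\le e^{c/\epsilon}$, every $H^1$ solution of Eq. (9) satisfies*
$$
\sup_{[0,\ell]}\|\varphi\|\le\ell^C\Big(\|\varphi(0)\|+\sup_{[0,\ell]}\|1_{|\epsilon D|\le\gamma}\,\varphi\|\Big).
$$

*Proof.* Let $(\Omega,\xi)$ be dual to $(T,X)$, and put $\omega=\epsilon\Omega$, $k=\epsilon\xi$. Let $\Pi$ be the projection onto $\gamma<|k|<K$. All constants below are independent of $K$. Consider
$$
\epsilon J(\partial_T+\eta)z=\mathcal H_0z+\Pi Vz+h,\qquad z=\Pi z, \tag{10}
$$
with $z=h=0$ for $T<0$. Until the last step, norms are in $L^2(dT\,dX)$.

*Step 1: a priori estimate.* Suppose $z\in L^2$ and $\eta\lesssim\epsilon$. The matrix $\Sigma=iJ$ is Hermitian and unitary, and
$$
(\omega\Sigma-\mathcal H_0)\hat z=\hat r:=i\epsilon\eta\Sigma\hat z+\widehat{\Pi Vz}+\hat h .
$$
Let $\varpi=e^{-\gamma'|\Omega|}$ with $\gamma'>0$ small. On the Fourier side, each summand of $V$ shifts $(\Omega,\xi)$ by $(-c_s\xi',\xi')$ with a weight $O(e^{-c|\xi'|})$. Hence
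$$
\|\langle k\rangle^{-1}\hat r\|\lesssim\epsilon^2\|\hat z\|+\|h\|,\qquad\|\varpi\langle k\rangle^{-1}\hat r\|\lesssim\epsilon^2\|\varpi\hat z\|+\|h\|. \tag{11}
$$
On the range of $\Pi$ we have $\mathcal H_0\simeq\langle k\rangle^2$. So there is $c_1>0$ such that
$$
|\hat z|\lesssim\langle k\rangle^{-2}|\hat r|\quad\text{whenever}\quad|\omega|/\langle k\rangle^2\notin[c_1,1/c_1]. \tag{12}
$$
The action density $\mathcal J=\operatorname{sgn}(\Omega)(\Sigma\hat z,\hat z)$ satisfies $|\mathcal J|\le|\hat z|^2$ and $|\omega|\mathcal J=(\mathcal H_0\hat z,\hat z)+\operatorname{Re}(\hat r,\hat z)$. Use the inequality where Eq. (12) applies and the identity elsewhere. This gives $\mathcal J\ge c|\hat z|^2-C\langle k\rangle^{-4}|\hat r|^2$ everywhere. By Eq. (11),
$$
\int\mathcal J\ge c\|z\|^2-C\|h\|^2 .
$$
On the other hand, $\operatorname{Im}(\hat r,\hat z)=0$ gives
$$
\epsilon\eta\int\mathcal J=-\operatorname{Im}\int\operatorname{sgn}(\Omega)\,(\widehat{Vz}+\hat h,\hat z).
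$$
Because $V$ is symmetric, its contribution involves only the commutator $[\operatorname{sgn}\Omega,V]$. That commutator couples frequencies $\Omega,\Omega'$ of opposite signs, for which $|\Omega|+|\Omega'|=|c_s\xi'|$. The contribution is therefore $O(\epsilon^2\|\varpi\langle k\rangle\hat z\|^2)$.

Where $|\omega|\ge c_1\langle k\rangle^2$, we have $\varpi\langle k\rangle\lesssim e^{-c/\epsilon}$. Elsewhere Eqs. (11) and (12) apply. Thus $\|\varpi\langle k\rangle\hat z\|\lesssim e^{-c/\epsilon}\|z\|+\|h\|$. Combining these bounds, and decreasing $c$, we obtain
$$
\|z\|\lesssim(\epsilon\eta)^{-1}\|h\|\qquad\text{for }e^{-c/\epsilon}\le\eta\lesssim\epsilon. \tag{13}
$$

*Step 2: the solution lies in $L^2$.* The free flow conserves $\langle\mathcal Sz,z\rangle$, where $\mathcal S=2\mathcal H_0/k^2=1+O(k^{-2})$. The first-order part of $J^{-1}V$ is skew-symmetric. So this norm grows at rate at most $C\epsilon$ under the homogeneous flow with $\eta=0$.

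Consequently $h\in L^2$ gives $z\in L^2$ when $\eta=C'\epsilon$ with $C'$ large. By Eq. (13), a Neumann series extends this property from $\eta$ to $(1-c)\eta$. Repeating the step reaches $\eta=1/\ell$.

*Step 3: conclusion.* The function $e^{-T/\ell}\Pi\varphi$ solves Eq. (10) on $[0,\ell]$, with $\eta=1/\ell$ and forcing $e^{-T/\ell}\Pi V(1-\Pi)\varphi$. Remove its initial value by subtracting the homogeneous solution, cut off smoothly to $T\le1$. Eq. (13) bounds the result in $L^2_T$, and the growth bound of Step 2 converts this into a supremum. Finally let $K\to\infty$. The forcing from $|k|\ge K$ disappears because $\varphi\in C([0,\ell];H^1)$. ∎

### 4.2 Long waves

Long waves leave each soliton. We first quantify this for one KdV soliton.

**Lemma 4.3.** *Let $L=-\partial_x^2+4-12\operatorname{sech}^2x$ and $\partial_tw=\partial_xLw$. If $w$ is orthogonal to $\operatorname{sech}^2x$ and to its derivative, then*
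$$
\frac{d}{dt}\int(1+\tanh x)(Lw)^2\le-c\,\|w\operatorname{sech}x\|^2 .
$$

*Proof.* The function $g=Lw$ solves $\partial_tg=L\partial_xg$. For a weight $\Phi$,
$$
\frac d{dt}\int\Phi g^2=-3\int\Phi'g_x^2+\int\big(\Phi'''-4\Phi'+12(\Phi\operatorname{sech}^2)'\big)g^2 .
$$
With $\Phi=1+\tanh$ and $y=g\operatorname{sech}$, the right side equals $-3\langle Hy,y\rangle$, where
$$
H=-\partial_x^2+9-12\operatorname{sech}^2+8\tanh .
$$
Put $A_1=\partial_x+3\tanh+\frac43$ and $A_2=\partial_x+2\tanh+2$. Then $H=A_1^*A_1-\frac{16}9$ and $A_1A_1^*=A_2^*A_2+\frac{25}9$. So $H$ has the eigenvalue $-\frac{16}9$ with eigenfunction $y_0=e^{-4x/3}\operatorname{sech}^3$, and $H\ge1$ on $y_0^\perp$.

We have $L(\operatorname{sech}^2)'=0$ and $L[(1-x\tanh)\operatorname{sech}^2]=-4\operatorname{sech}^2$. Hence $y$ is orthogonal to $y_1=\tanh\operatorname{sech}$ and $y_2=(1-x\tanh)\operatorname{sech}$. These two functions are mutually orthogonal. Now use
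$$
I(a)=\int e^{ax}\operatorname{sech}^4=\frac{\pi a(4-a^2)}{6\sin(\pi a/2)},\qquad\int e^{ax}\operatorname{sech}^6=\frac{16-a^2}{20}\,I(a).
$$
With $I=I(4/3)=80\pi/(81\sqrt3)$, these formulae give
$$
\|y_0\|^2=\tfrac{56}{45}I,\qquad\langle y_0,y_1\rangle=-\tfrac13I,\qquad\langle y_0,y_2\rangle=\Big(\tfrac9{10}-\tfrac{\pi}{6\sqrt3}\Big)I .
$$
Also $\|y_1\|^2=2/3$ and $\|y_2\|^2=(\pi^2+12)/18$. The fraction of $\|y_0\|^2$ carried by the span of $y_1,y_2$ is therefore
$$
\frac{45I}{56}\Big[\frac16+\frac{18}{\pi^2+12}\Big(\frac9{10}-\frac{\pi}{6\sqrt3}\Big)^2\Big]>0.66 .
$$
It follows that $\langle Hy,y\rangle\ge(1-0.34\cdot\frac{25}{9})\|y\|^2=\frac1{18}\|y\|^2$.

Finally, $\operatorname{sech}\circ L\circ\cosh:H^2\to L^2$ is Fredholm, because its limits $4-(\partial_x\pm1)^2$ are invertible. Its kernel corresponds to $w=(\operatorname{sech}^2)'$, which is excluded. Hence $\|w\operatorname{sech}\|\lesssim\|y\|$. ∎

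We now pass to a train with perturbations. For $m\ge2$ define
$$
|z|_{m,s}=\|\langle X-X_s\rangle^{-1}z\|_{H^m},\qquad|z|^*_{m,s}=\|\langle X-X_s\rangle z\|_{H^m}.
$$
Let $\zeta_s^1=\partial Q_s$ and $\zeta_s^2=\partial_{\kappa_s}Q_s$ (at fixed centre), both placed on branch $a_s$. Let $\mathcal K$ be the linearisation of Eq. (5) about $\sum_{a_s=b}Q_s$ on each branch $b$. Consider
$$
\mathcal Kz+ir(D)z=\epsilon^2\partial\sum_sP_sz-\sum_{s,i}A_s^iY_s^i+h,\qquad z_{a_s}\perp Q_s,\ \partial Q_s, \tag{14}
$$
with scalars $A_s^i(T)$. Assume $\epsilon\le\gamma$, $\Delta\ge1/\gamma$, and the following bounds, with constants independent of $\gamma$ and $\epsilon$.

- **(H1)** $r$ is diagonal, real and odd, with $|r^{(j)}(\xi)|\lesssim_j\gamma\epsilon^2\langle\xi\rangle^{3-j}$.
- **(H2)** $|P_sz|^*_{m,s}\lesssim|z|_{m,s}$, and $|(P_sz)_{a_s}|^*_{m,s}\lesssim\gamma|z_{a_s}|_{m,s}+\sum_{b\ne a_s}|z_b|_{m,s}$.
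- **(H3)** $|Y_s^i-\zeta_s^i|^*_{m,s}\lesssim\gamma$.
- **(H4)** $\epsilon|z_b|_{m+1,s}\lesssim\gamma|z_b|_{m,s}$ for $b\ne a_s$.

**Lemma 4.4.** *If $\gamma$ is small, there is a time-dependent quadratic form $\mathcal F\simeq\|z\|_{H^m}^2$ such that*
$$
\frac{d}{dT}\sqrt{\mathcal F}\lesssim\|h\|_{H^m},\qquad|A_s^i|\lesssim\epsilon^2\|z\|_{H^m}+\|h\|_{H^m}.
$$

*Proof.* Put
$$
\mathcal D=\sum_s\Big(\epsilon^2|z|_{m+1,s}^2+\sum_{b\ne a_s}|z_b|_{m,s}^2\Big),\qquad N_s=\|z_{a_s}\operatorname{sech}\kappa_s(X-X_s)\|.
$$
Call a term *harmless* if it is $O(\gamma\mathcal D+\|h\|_{H^m}\|z\|_{H^m})$.

*Step 1: perturbations.* Let $G$ be a symmetric differential operator of order at most $2m$, diagonal in the branches. Suppose its coefficients are sums of functions $\phi(X-X_s)$ with $\phi^{(j)}=O(\langle X\rangle^{-1-j})$ for $j\ge1$.

The term $\epsilon^2\langle Gz,\partial P_sz\rangle$ is bounded by $C\epsilon^2\sum_b|z_b|_{m+1,s}|(P_sz)_b|^*_{m,s}$. This is $O(\gamma\mathcal D)$, by (H2) for $b=a_s$ and by (H2), (H4) for $b\ne a_s$.

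The term in $r(D)$ contributes to $\frac{d}{dT}\langle Gz,z\rangle$ only through $[G,r(D)]$. The operator $i[r(D),\phi]$ is the average, over $\vartheta\in[0,1]$, of the $\vartheta$-quantisations of $\phi'(X-X_s)r'(\xi)$. This symbol has order $2$ in $\xi$, order $-2$ in $X-X_s$, and seminorms $O(\gamma\epsilon^2)$. The $L^2$-boundedness theorem for such symbols [20, Ch. XVIII] bounds the contribution by $C\gamma\epsilon^2\sum_s|z|^2_{m+1,s}$. Both perturbations are thus harmless.

*Step 2: modulation.* In the frame of soliton $s$, its own linearised flow is $-\frac{\epsilon^2}{8\lambda_{a_s}}\partial L_s$, where
$$
L_s=-\partial^2+4\kappa_s^2-12\kappa_s^2\operatorname{sech}^2\kappa_s(X-X_s),\qquad L_s\zeta_s^1=0 .
$$
Differentiate the orthogonality conditions. The matrix multiplying the $A_s^i$ is an invertible diagonal matrix plus $O(\gamma)$. This gives the stated bound on $A_s^i$, and also
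$$
|A_s^1|\lesssim\epsilon^2N_s+\gamma\epsilon\sqrt{\mathcal D}+\|h\|,\qquad|A_s^2|\lesssim\gamma\epsilon\sqrt{\mathcal D}+\|h\| .
$$
Together with (H3), this shows that all modulation terms in $\frac{d}{dT}\langle Gz,z\rangle$ are harmless, except for $A_s^1\langle Gz,\zeta_s^1\rangle$. That term is $O(\epsilon^2N_s^2)$ plus a harmless term.

*Step 3: transport.* For a small fixed $\iota>0$ put
$$
\mathcal F_0=\sum_b\sum_{j\le m}\int\Phi_b(\partial^jz_b)^2,\qquad\Phi_b=2M-\sum_s\operatorname{sgn}(\lambda_b-c_s)\arctan\iota(X-X_s).
$$
Then $\mathcal F_0\simeq\|z\|^2_{H^m}$. For $w=\partial^jz_b$, the constant-coefficient part of $\mathcal K$ contributes
$$
\int(\partial_T+\lambda_b\partial)\Phi_b\,w^2+\frac{\epsilon^2}{8\lambda_b}\int\big(3\,\partial\Phi_b\,(\partial w)^2-\partial^3\Phi_b\,w^2\big).
$$
The first integral is $-\sum_s|\lambda_b-c_s|\int\iota\langle\iota(X-X_s)\rangle^{-2}w^2$.

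If $b\ne a_s$, then $|\lambda_b-c_s|\ge c$, and the part of the second integral belonging to $s$ is harmless by (H4). If $b=a_s$, then $\lambda_b-c_s=\epsilon^2\kappa_s^2/(2\lambda_b)$. The $(\partial w)^2$ term is then negative, and the $\partial^3\Phi_b$ term is absorbed for small $\iota$.

The soliton potentials contribute $O(\epsilon^2)$ times the squared $\operatorname{sech}$-weighted $H^m$ norm of $z_{a_s}$. By interpolation, this is at most a small multiple of $\mathcal D$ plus $C\epsilon^2N_s^2$. Thus
$$
\dot{\mathcal F}_0\le-c\mathcal D+C\epsilon^2\sum_sN_s^2+\text{harmless}.
$$

*Step 4: the soliton cores.* Call the direction $\operatorname{sgn}\lambda_{a_s}$ *downstream*, and put
$$
\mathcal F_s=\int\big(1-\operatorname{sgn}(\lambda_{a_s})\tanh\kappa_s(X-X_s)\big)(L_sz_{a_s})^2 .
$$
Apply Lemma 4.3 with $x=-\operatorname{sgn}(\lambda_{a_s})\kappa_s(X-X_s)$. It shows that the flow of soliton $s$ contributes at most $-c\epsilon^2N_s^2$. The term in $A_s^1\zeta_s^1$ vanishes, because $L_s\zeta_s^1=0$.

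A downstream soliton of the same branch gives harmless terms, since the weight is exponentially small there. An upstream soliton $s'$ gives at most $\iota'\mathcal D+C_{\iota'}\epsilon^2N_{s'}^2$ plus harmless terms, for any $\iota'>0$, by interpolation.

Take $\mathcal F=\mathcal F_0+\sum_sC_s\mathcal F_s$. On each branch, choose the constants $C_s$ one at a time, starting from the soliton furthest downstream. Take each $C_s$ large enough to absorb the terms $\epsilon^2N_s^2$ produced so far, and then take its $\iota'$ small. Choose $\gamma$ last. This gives $\dot{\mathcal F}\le-c\mathcal D+C\|h\|_{H^m}\sqrt{\mathcal F}$. ∎

### 4.3 Proof of Proposition 4.1

Let $\varphi$ solve Eq. (9). Let $S_s$ be $U_s$ in the variables $u$, and let $W_s$ be the derivative of $\mathcal N$ at $S_s$. Through Eq. (8), $\varphi$ defines a perturbation $\delta u\in H^{-1}$ with
$$
\partial_T\delta u+\partial\Big(\Lambda\,\delta u+\epsilon^2\sum_sW_s\,\delta u\Big)=O(\ell^C\delta\|\varphi\|)\quad\text{in }H^{-4}. \tag{15}
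$$
Each entry of $W_s$ is a finite sum of terms $m_1(\epsilon D)\,w(X-X_s)\,m_2(\epsilon D)$. Here $w$ is analytic and exponentially decaying in a strip, $m_1$ is $1$ or $\Lambda_b^{-1}$, and $m_2$ is $1$, $\Lambda_b$, $\epsilon\partial$ or $\epsilon^2\partial^2$.

*Extracting the long waves.* We use the multipliers
$$
g=\big(1+e^{-\gamma^2/\epsilon}\cosh\gamma D\big)^{-1},\qquad g_\pm=\tfrac12e^{-\gamma^2/\epsilon}e^{\pm\gamma D}g .
$$
They are non-negative, sum to $1$, and have bounded derivatives. They are therefore bounded in the weighted norms. For $w$ bounded and analytic in the strip, the relation $w\,e^{\pm\gamma D}=e^{\pm\gamma D}w(\cdot\pm i\gamma)$ gives the exact identity
$$
g\,w\,g^{-1}=w+\sum_\pm g_\pm\big(w(\cdot\pm i\gamma)-w\big). \tag{16}
$$
Moreover, $g\ge\frac12$ for $|\epsilon\xi|\le\gamma$, and $g\le2e^{-\gamma|\xi|/2}$ for $|\epsilon\xi|\ge2\gamma$.

Let $\chi$ be a smooth even cutoff equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Put $y=\chi(\epsilon D/\gamma)\,g\,\delta u$. Take $c_0\le\gamma^2/2$. Then $y-g\,\delta u=O(\ell^C\delta\|\varphi\|)$ in every $H^m$. So $y$ solves Eq. (15) with $W_s$ replaced by $gW_sg^{-1}$, and now with the error measured in $H^2$.

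Let $Y_s^1,Y_s^2$ be the images of $\partial S_s$ and $\partial_{\kappa_s}S_s$ under $\chi(\epsilon D/\gamma)g$. By Lemma 3.1, the operator in the equation for $y$ sends $Y_s^1$ to $O(\ell^C\delta)$. It sends $Y_s^2$ to $c_s'Y_s^1+O(\ell^C\delta)$, where $c_s'=dc_s/d\kappa_s=O(\epsilon^2)$.

Write $y=z+\sum\beta_s^iY_s^i$ with $z_{a_s}\perp Q_s,\partial Q_s$. Then Eq. (14) holds with
$$
A_s^1=\dot\beta_s^1+c_s'\beta_s^2,\qquad A_s^2=\dot\beta_s^2,\qquad\|h\|_{H^2}\le\ell^C\delta\|\varphi\| .
$$

*Checking the hypotheses.* We take $m=2$.

- The spectrum of $z$ lies in $|\epsilon\xi|\le3\gamma$, which gives (H4).
- We may take $r_b=\xi\big(\Lambda_b-\lambda_b-\epsilon^2\xi^2/(8\lambda_b)\big)\chi(\epsilon\xi/2\gamma)$, which satisfies (H1).
- With $a=a_s$, the operator $P_s$ is $-gW_sg^{-1}$ plus $\Gamma_{aaa}Q_s/(2\lambda_a)$ in the $(a,a)$ entry. The added term is exactly that entry of $W_s$ at $\epsilon=0$. Replacing $m_i(\epsilon D)$ by $m_i(0)$ costs $O(\gamma)$ on $z$, and so does the conjugation in Eq. (16). This gives (H2).
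- (H3) follows from Lemma 3.1, since $1-g$ is exponentially small for $|\epsilon\xi|\le\gamma/2$.

Fix $\gamma$ as in Lemma 4.4. The condition $\Delta\ge1/\gamma$ follows from $\ell^q\delta\le1$ for small $\epsilon$.

*Closing the estimate.* Lemma 4.4 bounds $z$ and the $A_s^i$. Integrating for $\beta_s^2$ and then for $\beta_s^1$ gives
$$
\sup\|g\,\delta u\|_{H^2}\le\ell^C\big(\|\varphi(0)\|+\delta\sup\|\varphi\|\big).
$$
Integrate the linearised phase equation in time and use Eq. (16). This gives the same bound for $\|g\,\delta\theta\|$, with a larger $C$. Eqs. (8) and (16) then give it for $\|g\varphi\|$, hence for $\|1_{|\epsilon D|\le\gamma}\varphi\|$. By Lemma 4.2,
$$
\sup\|\varphi\|\le\ell^C\big(\|\varphi(0)\|+\delta\sup\|\varphi\|\big).
$$
The last term is absorbed when $q$ is large.

To pass to $H^1$, note that
$$
\frac d{dT}\langle(\mathcal H_0+V)\varphi,\varphi\rangle=\langle(\partial_TV)\varphi,\varphi\rangle\lesssim\|\varphi\|_{H^1}\|\varphi\|,\qquad
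\langle(\mathcal H_0+V)\varphi,\varphi\rangle\ge\tfrac14\epsilon^2\|\partial\varphi\|^2-C\|\varphi\|^2 .
$$
So the propagator of Eq. (9) is bounded by $\ell^C$ on $H^1$. Duhamel's formula restores the $O(\delta)$ multiplication operator dropped in Eq. (9). ∎

## 5. Passing through the collisions

Let $\mathcal K_b$ denote the linearisation of Eq. (5) about $f_b$.

**Lemma 5.1.** *For $m\ge2$ and $\tau,\tau'\ge-\tau_*$, the propagator of $\mathcal K_bw=0$ is bounded on $H^m$ by $C_me^{\nu|\tau-\tau'|/2}$.*

*Proof.* The equation is independent of $\epsilon$ in the variables $X-\lambda_bT$ and $\tau$. Ordinary energy estimates cover bounded $\tau$-intervals and unoccupied branches.

For $\tau\ge\tau_0$ large, apply Lemma 4.4 to the solitons of branch $b$ alone, writing $w=z+\sum\beta_s^i\zeta_s^i$. Take $r=0$ and $Y=\zeta$. Let one $P_s$ be multiplication by $-\Gamma_{bbb}j_b/(2\lambda_b)$, and let the others vanish. Condition (H4) is empty, and $h=O(\epsilon^2e^{-\nu\tau}|\beta|)$.

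The norm $\sqrt{\mathcal F}+\iota\sum_s|\beta_s^2|+\iota^2\sum_s|\beta_s^1|$ then grows in $\tau$ at rate $O(\iota+\iota^{-2}e^{-\nu\tau_0})$. Choose $\iota$ small and then $\tau_0$ large. The reflection $(X,T)\mapsto(-X,-T)$ gives the backward bound. ∎

**Lemma 5.2.** *For all $l$ and $m$ there are fields $(n,\theta)^{\rm app}$ on $-\tau_*\epsilon^{-2}\le T\le T_2$ that equal the train at $T_2$ and solve Eq. (2) up to $O(\epsilon^l)$ in $H^m$. In that norm they satisfy*
$$
U^{\rm app}-U^{\rm KdV}=O(\epsilon^2),\qquad\Psi^{\rm app}-\Psi^{\rm tr}=O(\epsilon^{-1}e^{-\nu\tau}).
$$

*Proof.* Start from $u^0=\sum_sS_s+j+\epsilon^2\tilde j$, where
$$
\tilde j_b=\sum_{a\ne b,\ a\text{ occupied}}\frac{\Gamma_{aab}}{4\lambda_b(\lambda_a-\lambda_b)}\Big(f_a^2-\sum_{a_s=a}Q_s^2\Big).
$$
Every term of $\mathcal N(u^0)-\sum_s\mathcal N(S_s)$ contains $j$, $\tilde j$, or two different solitons. At leading order in the $b$-th equation, Eq. (5) cancels the terms quadratic in branch $b$. The corrector $\tilde j$ cancels those quadratic in a branch $a\ne b$. Only the products $f_af_d$ with $a\ne d$ remain. Therefore
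$$
E^0:=\mathcal E(u^0)-\sum_s\mathcal E(S_s)=O\big(\epsilon^2e^{-c|T|}+\epsilon^4e^{-\nu\tau}\big).
$$

Define $\mathcal T$ by $\mathcal E(u^0+w)_b=\mathcal E(u^0)_b+\mathcal K_bw_b+\epsilon^2\partial\,\mathcal T_b(w)$ and $\mathcal T(0)=0$. Starting from $w^{(0)}=0$, solve backwards in time:
$$
\mathcal K_bw_b^{(i+1)}=-E^0_b-\epsilon^2\partial\,\mathcal T_b(w^{(i)}),\qquad w^{(i+1)}(T_2)=-(j+\epsilon^2\tilde j)(T_2).
$$
Divide time into intervals $I$ of unit length in $\tau$, located at $\tau_I$. Put
$$
[w]_{a,m,I}=\sup_I\|w\|_{H^m}+\int_I\|(\partial_T+\lambda_a\partial)w\|_{H^m}\,dT,
$$
$$
[\![w]\!]_m=\inf_{w=w'+\epsilon w''}\ \sup_Ie^{\nu\tau_I}\sum_b\Big([w'_b]_{b,m,I}+\sup_I\|w_b''\|_{H^m}\Big).
$$
By Lemma 5.1, a forcing $h$ produces a solution of norm $[\![\cdot]\!]_m$ at most $C\sup_Ie^{\nu\tau_I}\|h\|_{L^1(I;H^{m+3})}$. Hence $[\![w^{(1)}]\!]_m\lesssim\epsilon^2$.

Now let $w=w'+\epsilon w''$ be the difference of two iterates of size $O(\epsilon^2)$. The corresponding difference of $\mathcal T_b$ is
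$$
\frac1{2\lambda_b}\sum_{(a,d)\ne(b,b)}\Gamma_{abd}\,f_aw'_d
$$
plus terms of size $\epsilon$ times $w'$, $w''$ and finitely many of their derivatives. Since $|I|=\epsilon^{-2}$, the latter terms gain a factor $\epsilon$. The displayed terms are of two kinds.

If $\lambda_a\ne\lambda_d$, the two factors cross transversally. For free waves,
$$
\iint\phi_1(X-\lambda_aT)^2\phi_2(X-\lambda_dT)^2\,dX\,dT=\frac{\|\phi_1\|^2\|\phi_2\|^2}{|\lambda_a-\lambda_d|}.
$$
Duhamel's formula then gives $\|f_aw_d'\|_{L^2(I;H^m)}\lesssim[w_d']_{d,m,I}$. By Cauchy–Schwarz in time, this term also gains a factor $\epsilon$.

Otherwise $d=a\ne b$, and $\lambda_a\ne\lambda_b$ by (A). Put $\phi=f_aw_a'$, so that $[\phi]_{a,m,I}\lesssim[w_a']_{a,m,I}$. The forcing $\epsilon^2\partial\phi$ is removed by the term $\epsilon^2\phi/(\lambda_b-\lambda_a)$, which we count in the $\epsilon w''$ part. What remains is a forcing of size $\epsilon^2(\partial_T+\lambda_a\partial)\phi$, a forcing of size $\epsilon^4$, and final data of size $\epsilon^2$. This term too gains a factor $\epsilon$.

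For a fixed loss $m_0$ of derivatives, we have shown
$$
[\![w^{(i+1)}-w^{(i)}]\!]_m\lesssim\epsilon\,[\![w^{(i)}-w^{(i-1)}]\!]_{m+m_0}.
$$
Only finitely many steps are needed, so the loss is immaterial. The function $u^{\rm app}=u^0+w^{(l+1)}$ satisfies
$$
\mathcal E(u^{\rm app})=\sum_s\mathcal E(S_s)+\epsilon^2\partial\big(\mathcal T(w^{(l+1)})-\mathcal T(w^{(l)})\big).
$$
The right side is the derivative of a function that is $O(\epsilon^l)$.

Define $\theta^{\rm app}$ by integrating the phase equation backwards from $T_2$, including this small flux. Then $\partial\theta^{\rm app}=p^{\rm app}$. Also $\partial_T(\theta^{\rm app}-\theta^{\rm tr})=O(e^{-\nu\tau})$, so $\theta^{\rm app}-\theta^{\rm tr}=O(\epsilon^{-2}e^{-\nu\tau})$. The stated bounds follow. ∎

**Proof of Theorem 3.2.** Put $T_1=A\epsilon^{-2}\log(1/\epsilon)$. On $[T_1,T_2]$ the centres are at distance at least $cA\log(1/\epsilon)$. For $A$ large, Proposition 4.1 applies there with $\ell=\epsilon^{-3}$. Replacing $\Psi^{\rm tr}$ by $\Psi^{\rm app}$ changes the generator by $O(\epsilon^{\nu A-2})$ on $H^1$. So $\|\mathcal P_{\Psi^{\rm app}}\|\le2\epsilon^{-3q}$ on this interval, for a fixed $A$ independent of $l$.

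For $T\le T_1$ we use the Hamiltonian of Eq. (2),
$$
\int\frac{(1+\epsilon^2\mu n)\,p\cdot p}{2}+\frac{\epsilon^2\,\partial n}{8(1+\epsilon^2\mu n)}\cdot\partial n+\frac{\mathcal U(\rho)-\mathcal U(\rho_0)}{\epsilon^4}\ dX .
$$
Its second variation at $U^{\rm app}$ is equivalent to $\|\delta p\|^2+\|\delta n\|^2+\epsilon^2\|\partial\delta n\|^2$. Along the linearised flow it changes only through its coefficients, at relative rate $O(\epsilon^2)$. It therefore grows by at most $e^{K|\tau-\tau'|}$, with $K$ independent of $l$ for small $\epsilon$.

Integrating the phase equation bounds $\delta\theta$ in $H^{-1}$. Together with the bound on $\delta p$, this bounds $\delta\theta$ in $H^1$. The errors in Eq. (8) are $O(\epsilon^{l-C})$ and can be absorbed. Altogether,
$$
\|\mathcal P_{\Psi^{\rm app}}(T,T')\|\le\epsilon^{-P}\qquad\text{on }[-\tau_*\epsilon^{-2},T_2],
$$
with $P$ independent of $l$.

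We now use an elementary consequence of Duhamel's formula. Suppose that, on an interval of length at most $\ell$, a function $\Psi$ is bounded in $L^\infty+H^1$ and acts boundedly on $H^1$ by multiplication. Suppose its residual in Eq. (1) is at most $\varsigma$ in $H^1$, and $\|\mathcal P_\Psi\|\le\Theta$. Let $\|\psi-\Psi\|_{H^1}\le\varsigma$ at one time. Since $H^1$ is an algebra and the nonlinearity is polynomial, a continuity argument shows that $\psi$ exists on the whole interval and
$$
\|\psi-\Psi\|_{H^1}\lesssim\Theta\ell\epsilon^{-1}\varsigma,\qquad\text{provided }\Theta^2\ell^2\epsilon^{-2}\varsigma\ll1 .
$$
We apply this three times.

1. Take $\Psi=\Psi^{\rm app}$ and solve backwards from $T_2$. For $l$ large, $\psi^\epsilon-\Psi^{\rm app}$ is smaller than any prescribed power of $\epsilon$. In particular, $\|\mathcal P_{\psi^\epsilon}\|\le2\epsilon^{-P}$.
2. Take $\Psi=\psi^\epsilon$. The nearby solutions stay within $e^{-\sigma/(2\epsilon)}$ of it on $[-\tau_*\epsilon^{-2},T_2]$.
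3. Take $\Psi=\Psi^{\rm tr}$ on $[T_2,e^{c/\epsilon}]$. There $\Delta\gtrsim1/\epsilon$, so the residual and the initial error are $O(e^{-c_2/\epsilon})$ for some $c_2>0$. For $c$ small, Proposition 4.1 gives $\Theta=e^{qc/\epsilon}$, and the error stays below $e^{-2c/\epsilon}$.

Passing from $\psi$ to $U$ costs only a power of $\epsilon$. Finally, $U^{\rm app}$ and, for $T\ge T_2$, $U^{\rm tr}$ are within $O(\epsilon^2)$ of $U^{\rm KdV}$. This proves both estimates. ∎

## 6. Radiation from collisions between branches

**Proof of Theorem 3.3.** Test Eq. (3) against $\zeta(X-\lambda_dT)$:
$$
\frac{d}{dT}\langle\varrho,\zeta\rangle=\big\langle\epsilon^{-2}(\Lambda_d-\lambda_d)u_d+\mathcal N_d(u),\ \zeta'(\cdot-\lambda_dT)\big\rangle .
$$
The first term tends to zero: the multiplier can be moved onto $\zeta'$, and $u_d\to0$ in $L^2$. The contribution of $\epsilon^2\mathcal R$ tends to zero after one integration by parts, because $n$ is bounded in $H^1$. With all $f_a$ evaluated at $T=0$, the right side therefore converges, locally uniformly in $T$, to
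$$
\frac1{4\lambda_d}\sum_{a,b}\Gamma_{abd}\int f_a\big(X+(\lambda_d-\lambda_a)T\big)\,f_b\big(X+(\lambda_d-\lambda_b)T\big)\,\zeta'(X)\,dX .
$$
The terms with $a=b$ are total $T$-derivatives and integrate to zero over the real line. For $a\ne b$, use the arguments of $f_a$ and $f_b$ as integration variables. The Jacobian is $|\lambda_a-\lambda_b|$, and taking the Fourier transform gives Eq. (7).

For the last assertion, compute $u_d$ for $U^{\rm KdV}$ itself. It is $O(\epsilon^2)$ and is carried along with the solitons, so it leaves the support of $\zeta(\cdot-\lambda_dT)$ as $|T|\to\infty$. An error $o(\epsilon^2)$ would therefore force $P_d=0$. ∎

With exactly two occupied branches, $P_d\ne0$ if and only if $\Gamma_{abd}\ne0$, because $\hat f_a(0)\hat f_b(0)\ne0$. For the model of [1], this condition can be checked directly.

**Corollary 6.1.** *Take the cubic–quintic model of [1], with $N\ge2$ and $\alpha_{kj}=\alpha>0$ for $k\ne j$. Put $D_k=\rho_{0k}(\alpha_{kk}-\alpha)$ and $Z_k=2G_k\rho_{0k}^2$, and suppose the numbers $D_k+Z_k$ are distinct. Assume (A), with exactly two occupied branches, of speeds $\pm\lambda$. Then some $P_d$ is non-zero if all $G_k$ vanish, or if the points $(D_k,Z_k)$ are not collinear.*

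*Proof.* Let $e$ be the eigenvector of the occupied branches, and put $\mathsf q=\mu e$. The eigenvalue equation reads
$$
(\lambda^2-Z_k-D_k)\,\mathsf q_k=\alpha\sum_j\rho_{0j}\mathsf q_j=:\mathsf h .
$$
If $\mathsf h=0$, then $\mathsf q$ has exactly one non-zero entry, which contradicts $\mathsf h=0$. So $\mathsf h\ne0$, and every $\mathsf q_k$ is non-zero.

By Eq. (4), the relevant coefficient is $\Gamma_{abd}=e_d\cdot\big((Z-\lambda^2)\,\mathsf q\,e\big)$. Suppose it vanishes for all $e_d\perp e$. Then $(\lambda^2-Z_k)\mathsf q_k$ equals a constant $\mathsf a$, and $D_k\mathsf q_k=\mathsf a-\mathsf h$. Hence
$$
(\mathsf a-\mathsf h)(\lambda^2-Z_k)=\mathsf aD_k\qquad\text{for all }k .
$$
This puts all the points on a line. If all $G_k$ vanish, it forces the $D_k$ to coincide, contrary to the hypothesis. ∎

For the head-on collision in Fig. 3 of [1], the points are $(0.55,1.694)$, $(0.84,2.592)$ and $(1.12,3.136)$. They are not collinear. For those couplings and densities, Theorem 3.2 explains why the collision looks clean, and Theorem 3.3 shows that the error $\epsilon^2$ cannot be reduced. Our initial condition moves this radiation into the past: the pulses arrive with the solitons and are absorbed in the collision.

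## 7. Conclusions and outlook

After an $O(\epsilon^2)$ correction of the initial condition, the KdV multi-soliton profiles of [1] describe true MNLS dynamics for exponentially long times. This holds on fast and slow branches, through overtaking and head-on collisions. The accuracy $\epsilon^2$ is optimal whenever one of the pulses in Eq. (7) is non-zero.

Three questions remain open here. Theorem 3.2 concerns the corrected initial condition and an exponentially small neighbourhood of it; we have not followed the uncorrected profile for such long times. We expect the lifetime $e^{c/\epsilon}$ to be of the right form on fast branches, but have not proved an upper bound. Finally, solitons on a repeated sound speed obey coupled KdV equations [4, 8], and treating them would require a replacement for Lemma 4.3.
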